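\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[font=small,labelfont=bf]{caption}

\title{PSPACE-Completeness of Maximum Period\\ in Nonlinear Feedback Shift Registers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pe}{\mathrel{{+}{=}}}

\begin{document}
\maketitle

\begin{abstract}
  We prove that it is PSPACE-complete to decide whether a nonlinear feedback
  shift register has maximum period. Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$,
  the primitive-polynomial criterion for linear registers has no efficiently
  verifiable analog for nonlinear ones.
  Our main tool turns a reversible circuit computing an odd permutation into a
  shift register whose cycles, apart from one fixed point, correspond exactly
  to the cycles of that permutation.
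  Hardness holds even when the feedback reads only $O(\log n)$ of the $n$ stages
  and is given by its truth table, and even under the promise that either the
  period is $2^n-1$ or every cycle has length at most $2^{n^\varepsilon}$.
  We also show that it is PSPACE-complete to recognize the feedback polynomials
  of de~Bruijn sequences, and to decide whether a given seed has a long period
  when the feedback is quadratic.
\end{abstract}

\section{Introduction}

Feedback shift registers are a standard source of pseudorandom bits in
communications, circuit testing, and cryptography. Linear feedback is easy to
predict, so stream ciphers such as Grain and Trivium use nonlinear feedback.
This comes at a price: the designer loses the algebra that guarantees a long
period. Understanding which nonlinear registers have maximum period has been a
central problem of the subject since Golomb's 1967 book \cite{Gol67}.

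Formally, a \emph{register} of \emph{length} $n$ with \emph{feedback}
$f\colon\{0,1\}^n\to\{0,1\}$ is the map
$$(x_0,x_1,\dots,x_{n-1})\mapsto(x_1,\dots,x_{n-1},f(x_0,\dots,x_{n-1})).$$
Its \emph{taps} are the variables that $f$ reads. Throughout, sums of bits are
taken modulo~$2$. The register is \emph{nonsingular} if it is a permutation,
which happens exactly when $f=x_0+g(x_1,\dots,x_{n-1})$ for some~$g$. The
\emph{period} of a state is then the length of its cycle. A register has
\emph{maximum period} if it fixes the zero state and its other $2^n-1$ states
form one cycle. It generates a \emph{de~Bruijn sequence} if all $2^n$ states
form one cycle.

A linear register has maximum period exactly when its characteristic polynomial
is primitive. This can be checked in polynomial time given the factorization of
$2^n-1$, so the linear problem is in $\mathrm{NP}\cap\mathrm{coNP}$. No
comparable criterion has been found for nonlinear registers. The literature
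offers special constructions \cite{Fre82}, necessary conditions
\cite{Gol67,CSO10,WQC14}, and exhaustive searches for small $n$
\cite{Dub12,FF24}. On the hardness side, Wang \cite{Wan17} proved that two other
properties, irreducibility and indecomposability, are NP-hard when the feedback
is given by a circuit. Following one orbit for exponentially many steps is known
to be PSPACE-hard, both for reversible computation \cite{LMT00,Epp23} and, by
recent work of Parfenov and Vyalyi \cite{PV26}, for Boolean recurrences. Such
results only need to control the orbit of a well-formed starting state. A
reduction to maximum period has to control all $2^n$ states, and in a register
even the position of a bit carries no fixed meaning, because every bit moves at
every step. We know of no earlier hardness result for maximum period, under any
representation of the feedback.

Section~\ref{sec:framework} gives a framework that controls every state. It
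turns a reversible circuit into a register whose nonzero cycles correspond
one-to-one to the cycles of the circuit. We view the register as a signal that
walks on a small de~Bruijn graph and acts on a ring of data bits. This is a
cascade connection in the sense of Green and Dimond \cite{GD70}, except that the
data also steers the signal. The signal serves as a program counter of
logarithmic size, an idea used by Chakraborty, Das, Kouck\'y, and Saurabh
\cite{CDKS18} to build quasi-Gray codes. The circuit that we feed to the
framework evaluates a quantified Boolean formula by Barrington's commutator
method \cite{Bar89}, run for exponential time as in the work of Cai and Furst
\cite{CF91}.

We obtain three results:
\begin{enumerate}
\item
  In Section~\ref{sec:max}, we prove that maximum period is PSPACE-complete,
  even for nonsingular registers with $O(\log n)$ taps whose feedback is given
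  by its truth table. For every fixed $0<\varepsilon<1$, it is PSPACE-hard to
  distinguish maximum period from the case where all periods are at most
  $2^{n^\varepsilon}$. The number of taps cannot be lowered to $o(\log n)$
  unless PSPACE has circuits of subexponential size.
\item
  In Section~\ref{sec:debruijn}, we prove that it is PSPACE-complete to decide
  whether a feedback polynomial, given as a list of monomials, generates a
  de~Bruijn sequence.
\item
  In Section~\ref{sec:quadratic}, we prove that it is PSPACE-complete to decide
  whether the period of a given state reaches a given bound, even for
  nonsingular registers with quadratic feedback. This result uses the same
  circuit with a simpler simulation.
\end{enumerate}

The length $n$ is always given in unary. Each of these problems is in PSPACE,
because we can run the register for $2^n$ steps while storing only a state and a
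step counter.

\section{The Framework}\label{sec:framework}

Our simulation has no bits that can be assumed to start at zero. We therefore
begin by recalling how to simplify reversible circuits without such bits. We
write $t\pe A$ for the operation that adds the value of $A$ to the bit~$t$, and
we compose maps from right to left.

\subsection{Reversible Circuits}\label{sec:circuits}

A \emph{gate} on $K$ bits flips one \emph{target} bit if each of some other
bits, its \emph{controls}, has a prescribed value. A \emph{circuit} is a
sequence of gates, and it computes a permutation of $\{0,1\}^K$. Reversing the
sequence gives the inverse permutation. To swap bits $p$ and $q$ under a
condition $A$ that prescribes the values of some other bits, we use the three
gates
\begin{equation}\label{eq:swap}
  q\pe p,\qquad p\pe qA,\qquad q\pe p.
\end{equation}

Call a gate \emph{full} if it has $K-1$ controls. A gate with $c$ controls is a
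product of $2^{K-1-c}$ disjoint transpositions. So a circuit computes an odd
permutation exactly when it has an odd number of full gates.

Arrange the bits in a line $u_0,\dots,u_{K-1}$. A \emph{local operation} has the
form $u_j\pe G(u_{j-1},u_{j+1})$, where $G$ is any Boolean function and a
missing neighbor is omitted. Suppose that $K\ge4$ and that a circuit with
$\sigma$ gates computes an even permutation. We rewrite it using local
operations, by standard techniques \cite{BBC95,SPMH03}.

First consider two consecutive full gates. Let $\tau_t$ be the full gate with
target $t$ whose controls all prescribe~$1$. Changing the prescribed value of a
control multiplies a gate by the gate with that control deleted, and gates with
the same target commute. So, at the cost of $O(K)$ non-full gates on either
side, we may assume that our product is $\tau_t\tau_{t'}$. If $t=t'$, this is
the identity. Otherwise it is a $3$-cycle. Split the remaining $K-2$ bits into
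two nonempty sets, with products $A$ and~$B$, and consider the non-full gates
$\gamma\colon t\pe t'A$ and $\gamma'\colon t'\pe tB$. Where $A=B=1$, the map
$(\gamma'\gamma)^2$ acts as $(\tau_{t'}\tau_t)^2=\tau_t\tau_{t'}$, and elsewhere
it is the identity. Hence $\tau_t\tau_{t'}=(\gamma'\gamma)^2$.

Now pair up the full gates of the circuit in order. Each pair bounds a segment
$\tau'C\tau$ in which $C$ has no full gates, and
$\tau'C\tau=\tau'(C\tau C^{-1})C$. The map $C\tau C^{-1}$ transposes two points,
which we find by evaluating~$C$. If their Hamming distance is $h$, then this
transposition is a product of $2h-1$ full gates, going out and back along a
shortest path in the hypercube. Together with $\tau'$ we have $2h\le2K$
consecutive full gates, which we remove two at a time. We are left with
$O(\sigma K^2)$ gates, none of them full.

Next take a non-full gate with $c\ge3$ controls. Write it as $t\pe AB$, where
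$A$ tests $\lceil c/2\rceil$ of the controls and $B$ tests the others, and let
$a$ be a bit that it does not involve. Whatever the value of~$a$, the gate
equals the sequence
\begin{equation}\label{eq:split}
  a\pe A,\qquad t\pe aB,\qquad a\pe A,\qquad t\pe aB.
\end{equation}
Each new gate has $c'$ controls with $c'-2\le(c-2)/2$, and in particular is not
full. Recursion yields $O(K^2)$ gates with at most two controls. Finally, such a
gate becomes a local operation after $O(K)$ swaps of adjacent bits, which we
then undo, and each swap is three local operations. We have shown the following.

\begin{lemma}\label{lem:local}
  A circuit with $\sigma$ gates that computes an even permutation of
  $\{0,1\}^K$, where $K\ge4$, can be converted in polynomial time into an
  equivalent sequence of $O(\sigma K^5)$ local operations on the same $K$ bits.
\end{lemma}

\subsection{Registers as Signals}\label{sec:signals}

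Let $k\ge8$ be a power of two, let $m\ge3$ be odd, and put $n=k+m$. We describe
a state $x\in\{0,1\}^n$ by two words, the \emph{signal} $z$ and the
\emph{data}~$d$:
$$z_i=x_i+x_{i+k}\quad(0\le i<m),\qquad d_i=x_{m+i}\quad(0\le i<k).$$
This is a linear bijection, since from $z$ and $d$ we can recover
$x_{m-1},\dots,x_0$ in turn.

Think of $z$ as an edge of the \emph{de~Bruijn graph}, whose vertices are the
binary words of length $m-1$. The edge $z$ leads from $z_0\cdots z_{m-2}$ to
$z_1\cdots z_{m-1}$. Thus a vertex $w$ has incoming edges $0w,1w$ and outgoing
edges $w0,w1$. Give each vertex $w$ a \emph{rule}
$G_w\colon\{0,1\}^k\to\{0,1\}$, and define the feedback by
\begin{equation}\label{eq:feedback}
  f(x)=x_0+x_k+x_m+G_w(d),\qquad\text{where } w=z_1\cdots z_{m-1}.
\end{equation}
Neither $w$ nor $d$ involves $x_0$, so the register is nonsingular for every
choice of rules. Since $f(x)=d_0+z_0+G_w(d)$, one step of the register has the
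following effect:
\begin{itemize}
  \item At the vertex $w$, the signal chooses the letter $a=z_0+G_w(d)$ and
    moves to the edge $wa$.
  \item The data becomes $W_a(d)=(d_1,\dots,d_{k-1},d_0+a)$.
\end{itemize}
We can also picture the data as a stationary ring of $k$ cells with a moving
\emph{head}, where $d_i$ is the cell $i$ places ahead of the head. Each step
adds $a$ to the cell under the head and then advances the head by one place.

The two constant rules realize the two ways of pairing the incoming edges of a
vertex with its outgoing edges. Our other rules will read only $d_{-2m}$,
$d_{-m}$, $d_0$, and $d_m$, with subscripts modulo~$k$. As $x_m=d_0$, the
feedback \eqref{eq:feedback} will have at most $2m+4$ taps.

\subsection{Simulating a Circuit}

Let $\Pi$ be an odd permutation of $\{0,1\}^{k+1}$, given by a circuit with
$\sigma$ gates. We will lay a two-lane \emph{track} in the de~Bruijn graph,
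along which the signal can perform any $N$ local operations on $k+1$ bits that
encode its lane and the data. All remaining edges will be arranged into two
\emph{return trails} from the end of the track to its start. The trails scramble
the data, but in a way that has a small circuit. So we lay the track first, find
the trails second, and only then program the track to perform $\Pi$ and cancel
the scrambling. We fix $N\ge1$ in Section~\ref{sec:programming}.
Table~\ref{tab:rules} summarizes the rules.

\begin{table}
  \centering
  \begin{tabular}{|l|l|l|}\hline
    Vertex & Rule & Purpose \\\hline\hline
    Switches $w_0,\dots,w_{J-1}$ & A function of $d_{-2m},d_{-m},d_0,d_m$
      & Perform local operations \\\hline
    $o=0^{m-1}$ & $d_0$ & Split off the zero state \\\hline
    All others & A constant & Follow the track or a trail \\\hline
  \end{tabular}
  \caption{The three kinds of vertices in the simulation.}
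  \label{tab:rules}
\end{table}

\subsubsection{The track}

Put $J=2kN$. Let $s$ be the least positive integer with $(J+1)(6s+7)\le2^s$, and
set
$$L=3s+2,\qquad m=2L+3=6s+7.$$
Then $m$ is odd and $m=O(\log J)$, so the de~Bruijn graph has size polynomial
in~$J$.

Take a binary word $U$ of length $(J+1)m-1$ in which no subword of length $s$
occurs twice. A prefix of a de~Bruijn sequence of order $s$ will do, and we can
find one from an Euler tour \cite{dB46}. Replace every $m$th letter of $U$ by a
\emph{wildcard} $*$, obtaining
$$T=w_0*w_1*\cdots*w_J,$$
where each $w_j$ has length $m-1$. A binary word \emph{matches} $T$ at a
position if it fits inside $T$ starting there and agrees with $T$ except at
wildcards. The property we need is:
\begin{equation}\label{eq:unique}
  \text{a word of length $L$ matches $T$ at no more than one position.}
\end{equation}
Indeed, suppose that it matches at two positions. Each match covers at most one
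wildcard. Deleting the offsets of these wildcards leaves at least $3s$ offsets
in at most three intervals. One interval has length at least~$s$, and it gives a
repeated subword of~$U$, a contradiction. It follows from \eqref{eq:unique} that
$0^{L+1}$ does not match $T$ anywhere.

The \emph{track vertices} and \emph{track edges} are the vertices and edges that
match~$T$. By \eqref{eq:unique}, each has a unique position in~$T$. For $0\le
j<J$, the words $w_j0w_{j+1}$ and $w_j1w_{j+1}$ spell two paths of $m$ edges
from $w_j$ to $w_{j+1}$, which we call \emph{lanes} $0$ and~$1$. Every edge and
every interior vertex of such a lane contains the letter that replaced the
wildcard. So all $2J$ lanes have distinct edges and distinct interior vertices,
no interior vertex is one of the $w_j$, and the $w_j$ are distinct. The lanes
contain all track edges. We call $w_0,\dots,w_{J-1}$ the \emph{switches}.

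\subsubsection{The return trails}

Delete the track edges from the de~Bruijn graph, and add two auxiliary edges
from $w_0$ to~$w_J$. In the resulting graph $H$, every vertex has equal
in-degree and out-degree. We claim that every non-isolated vertex of $H$ can
reach $o=0^{m-1}$.

First let $v$ be a track vertex with an outgoing edge $va$ that is not a track
edge. Starting from $v$, append $a$ and then $L+1$ zeros. Because
$m-(L+2)\ge L$, each of these $L+2$ edges contains the last $L$ letters of $v$
followed by~$a$. If one of them matched~$T$, then by \eqref{eq:unique} those $L$
letters would occupy the same position as they do in the match of~$v$. Then $va$
would match~$T$, which it does not. So none of these edges is a track edge. Now
keep appending zeros. Every further edge contains $0^{L+1}$, so it is not a
track edge either, and we reach~$o$.

Now start at any non-isolated vertex of~$H$, and append zeros for as long as
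this avoids track edges. Either we reach~$o$, or we stop at a track vertex $v$
that is not isolated in~$H$. In the latter case $v$ has an outgoing edge in~$H$.
If that edge is not auxiliary, the previous paragraph applies to~$v$. If it is
auxiliary, it leads to~$w_J$, and the previous paragraph applies to~$w_J$. This
proves the claim.

Hence $H$ has an Euler tour. Deleting the auxiliary edges from the tour leaves
two trails from $w_J$ to~$w_0$, which together use every non-track edge exactly
once. They begin with the edges $w_J0$ and $w_J1$, they end with $0w_0$ and
$1w_0$ in some order, and they meet no $w_j$ in between.

At any vertex other than $w_0,\dots,w_J$, the lanes and trails pair the two
incoming edges with the two outgoing edges. Except at~$o$, we use the constant
rule that realizes this pairing. At $w_J$ we use the rule~$0$.

\subsubsection{The zero loop}

The vertex $o$ is not a track vertex, and it has a loop $0^m$. One of the trails
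therefore uses the edges $1o$, $0^m$, $o1$ consecutively. We give $o$ the rule
$G_o(d)=d_0$. A signal on the loop then stays there, rotating the data, until
the head finds a~$1$, and then it leaves by~$o1$. So the state $(0^m,0^k)$,
which is $x=0$, is fixed, and from every other state on the loop the signal
leaves within $k$ steps.

Suppose that the signal arrives on the edge $1o$ with data~$d$. There are three
cases.
\begin{itemize}
  \item If $d_0=0$, it skips the loop and leaves by $o1$ with data $W_1(d)$.
  \item If $d=10^i1v$ for some $i\ge0$ and some word $v$, it enters the loop
    with data $0^i1v1$. After $i$ more steps the data is $1v10^i$, and the
    signal then leaves by $o1$ with data $W_1(1v10^i)$.
  \item If $d=10^{k-1}$, it enters the loop, the data makes one full rotation,
    and the signal leaves by $o1$ with data $W_1(d)$.
\end{itemize}
In all cases the signal continues along its trail with data $W_1(S(d))$, where
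$S$ sends $10^i1v$ to $1v10^i$ and fixes all other words.

The map $S$ has a circuit with $O(k^2)$ gates. First, for each~$i$, reverse $v$
on the condition that the data begins with $10^i1$. These conditions are
mutually exclusive, and the reversals preserve them. Then reverse
$d_1\cdots d_{k-1}$ on the condition that $d_0=1$. Each reversal consists of
conditional swaps \eqref{eq:swap}.

Call a state a \emph{starting state} if its signal is $0w_0$ or~$1w_0$. We
identify the starting state $(\ell w_0,d)$ with $(\ell,d)\in\{0,1\}^{k+1}$. Every
edge lies on a lane or a trail. So, whatever rules we give the switches, every
nonzero state leads to a starting state. The trip from one starting state to the
next uses the loop $0^m$ at most $k$ times and every other edge at most once, so
it takes at most $2^m+k$ steps.

\subsubsection{Local operations}

Follow the signal down the track from a starting state. Number the cells of the
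ring so that cell $j$, for $j$ modulo~$k$, lies $jm$ places ahead of the initial
position of the head. This numbers every cell once, because $m$ is odd and $k$
is a power of two. When the signal reaches $w_j$, the head is at cell~$j$, and
the rule of $w_j$ can read cells $j-2$, $j-1$, $j$, and $j+1$. When the signal
reaches~$w_J$, the head is back at cell~$0$.

The fixed letters of $T$ add constants to the cells, and we know these constants
in advance. Let $Y_i$ be the content of cell $i$ with the constants added so far
removed. At a given switch, any function of the four readable $Y_i$ is a
function of the four actual contents. So we may specify the rules in terms of
the~$Y_i$, provided that we account for adding one known vector to the data at
the end of the track.

Let $\ell$ denote the current lane, so the signal reaches $w_j$ on the edge
$\ell w_j$. It leaves on lane $\ell+G_{w_j}$, and this letter is added to
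cell~$j$. So the passage from $w_j$ to $w_{j+1}$ performs
$$\ell\pe G_{w_j},\qquad\text{and then}\qquad Y_j\pe\ell.$$

Divide the switches into $N$ consecutive \emph{sweeps} of $2k$ switches each. If
all rules in a sweep are~$0$, then $\ell$ is added to every cell twice and
nothing changes. Suppose instead that only the switch at offset $j$ in the sweep
has a nonzero rule, where $0\le j\le k$, and that this rule evaluates to~$g$.
Then each cell $i<j$ receives $\ell$ and later $\ell+g$, while every other cell
receives $\ell+g$ twice. So the sweep adds $g$ to $\ell,Y_0,\dots,Y_{j-1}$. In
the coordinates
\begin{equation}\label{eq:u}
  u_0=\ell+Y_0,\qquad u_i=Y_{i-1}+Y_i\quad(0<i<k),\qquad u_k=Y_{k-1},
\end{equation}
this is exactly $u_j\pe g$.

The switch can also read the neighbors of~$u_j$. Let $\ell$, $Y_i$, and $u_i$
denote the values at the beginning of the sweep. At offset $j$ the current
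values are $Y_i'=Y_i+\ell$ for $0\le i<j$ and $Y'_i=Y_i$ for $j\le i<k$.
Therefore
$$u_{j-1}=\begin{cases}Y'_{j-1}&\text{if } j=1,\\
                       Y'_{j-2}+Y'_{j-1}&\text{if } 2\le j\le k,\end{cases}
\qquad
  u_{j+1}=\begin{cases}Y'_j+Y'_{j+1}&\text{if } 0\le j\le k-2,\\
                       Y'_j&\text{if } j=k-1.\end{cases}$$
All of these cells are readable. So one sweep can perform any local operation on
$u_0,\dots,u_k$, and the track can perform any sequence of at most $N$ of them.

\subsubsection{Programming the track}\label{sec:programming}

Let $R$ be the map on $(\ell,d)$ that describes the rest of the trip to the next
starting state. It adds the known vector from the track, applies the effect of
the trail that begins with $w_J\ell$, and possibly complements~$\ell$. It does
not depend on the rules of the switches.

The effect of a trail is a composition of maps $W_a$, with $S$ inserted once in
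one of the two trails. Any composition of maps $W_a$, however long, is a cyclic
shift followed by the addition of a constant vector, so it takes $O(k)$ swaps
and flips. Conditioning each swap and flip on the value of $\ell$ gives a
circuit for $R$ with $O(k^2)$ gates. This bound does not depend on~$N$.

This circuit has exactly one full gate. The only gates with more than three
controls come from the reversals of $v$ inside~$S$. There, the middle gate of
\eqref{eq:swap} involves $\ell$, the prefix $10^i1$, and two bits of~$v$. It is
full exactly when $v$ has length~$2$, and that reversal is a single swap. Hence
$R$ is odd.

At a starting state the $Y_i$ are the bits of $d$ in a fixed order, so the
change from $(\ell,d)$ to the coordinates \eqref{eq:u} takes $O(k)$ gates. Let
$\widetilde R$ be $R$ written in these coordinates. It is odd and has a circuit
with $O(k^2)$ gates. Since $\Pi$ is odd too, $\widetilde R^{-1}\Pi$ is even. By
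Lemma~\ref{lem:local}, it is a sequence of at most $C_0(\sigma+k^2)k^5$ local
operations, for an absolute integer constant~$C_0$.

So we choose $N=C_0(\sigma+k^2)k^5$ at the outset. We build the track and the
trails, compute $\widetilde R$ by following the trails, and set the switches to
perform $\widetilde R^{-1}\Pi$. The map from each starting state to the next is
then $\widetilde R\widetilde R^{-1}\Pi=\Pi$. Every nonzero cycle of the register
contains a starting state, so these cycles correspond to the cycles of~$\Pi$.
Because $m=O(\log(k+\sigma))$, the de~Bruijn graph and the truth table of the
feedback have polynomial size. This completes the simulation.

\begin{theorem}\label{thm:framework}
  Let $k\ge8$ be a power of two, and let $\Pi$ be an odd permutation of
  $\{0,1\}^{k+1}$ given by a circuit with $\sigma$ gates. In time polynomial in
  $k+\sigma$, we can compute the taps and truth table of a nonsingular register
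  of length $k+m$ with at most $2m+4$ taps, where $m=O(\log(k+\sigma))$.
  The register fixes the zero state, and its other cycles are in bijection with
  the cycles of~$\Pi$. A cycle of $\Pi$ of length $P$ corresponds to a cycle of
  length at most $(2^m+k)P$.
\end{theorem}

\section{Maximum Period}\label{sec:max}

We reduce from deciding the truth of a fully quantified 3-CNF formula $\Phi$,
which is PSPACE-complete \cite{SM73}. To use Theorem~\ref{thm:framework}, we
need an odd permutation that is a single cycle when $\Phi$ is true and has only
short cycles when $\Phi$ is false.

\subsection{Quantifier Gadgets}

We may assume that no clause contains a variable twice. Repeat clauses until
there are $2^h$ of them, and index them by $h$ new variables
$j=(j_1,\dots,j_h)$. Let $\mathrm{bad}(v,j)$ say that the assignment $v$
violates clause~$j$. The 3-CNF formula is then equivalent to
$\forall j_1\cdots\forall j_h\,\neg\mathrm{bad}(v,j)$. After replacing each
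$\exists$ by $\neg\forall\neg$, we obtain $\Phi$ from $\mathrm{bad}$ by a
sequence of negations and universal quantifications.

We work with three bits $y_1,y_2,y_3$, and let $\kappa$ be the map that flips
$y_1$. An \emph{evaluator} for a formula $\psi$ with free variables $v$ is a
circuit on $v$, an $r$-bit \emph{counter} $c$ for some $r\ge0$, and
$y_1,y_2,y_3$, all of whose targets are among the~$y_i$. For each $v$ and $c$ it
applies a permutation $E_{v,c}$ to $(y_1,y_2,y_3)$, and we require that
$$E_{v,2^r-1}\cdots E_{v,1}E_{v,0}=\kappa^{\psi(v)}.$$
We build an evaluator for $\Phi$ from the inside out.

For $\mathrm{bad}$, take $r=0$. Use one gate for each clause, which flips $y_1$
if $j$ is the index of that clause and all its literals are false.

To negate a formula, append to its evaluator a gate that flips $y_1$ if all bits
of $c$ are~$1$. This multiplies the product by~$\kappa$.

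For a universal quantifier, consider the involutions
$$\alpha(y_1,y_2,y_3)=(y_1,y_2+1,y_3),\qquad
  \beta(y_1,y_2,y_3)=(y_1+y_2,y_2,y_3+1).$$
They satisfy $(\beta\alpha)^2=\kappa$. Both are conjugate to~$\kappa$: we have
$\alpha=\eta_0\kappa\eta_0^{-1}$, where $\eta_0$ swaps $y_1$ and~$y_2$, and
$\beta=\eta_1\kappa\eta_1^{-1}$, where $\eta_1$ swaps $y_1$ and $y_3$ and then
performs $y_1\pe y_2y_3$. Given an evaluator $E$ for $\psi(v,p)$, form the longer
counter $(e,p,c)$, listed from most to least significant, where $e$ is a new
bit. Define
$$E'_{v,(e,p,c)}=\eta_p\,E_{(v,p),c}\,\eta_p^{-1}.$$
This circuit is one copy of $E$ together with $O(1)$ more gates. Its product
over all counter values is
$$\bigl(\beta^{\psi(v,1)}\alpha^{\psi(v,0)}\bigr)^2,$$
which is $\kappa$ if $\psi(v,0)=\psi(v,1)=1$ and the identity otherwise. So $E'$
is an evaluator for $\forall p\,\psi(v,p)$.

In the end we have an evaluator $E$ for $\Phi$ with no free variables. Its
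number of gates and its counter length $r$ are both $O(|\Phi|)$.

\subsection{PSPACE-Hardness}\label{sec:hardness}

Extend $y_1,y_2,y_3$ to a word $y=y_1\cdots y_b$, where $b\ge4$. Let $\nu$ be the
involution that flips the bit following the first $1$ of~$y$, and fixes $0^b$
and $0^{b-1}1$. Let $\Pi$ be the following permutation of the pairs $(c,y)$:
\begin{enumerate}
  \item Apply $E$.
  \item If all bits of $c$ are $1$, apply $\nu$ to $y$.
  \item Increment $c$ modulo $2^r$.
\end{enumerate}
The third step takes $r$ gates, and no gate of the first or third step
involves~$y_4$. The second step takes one gate for each $1\le i<b$, which flips
$y_{i+1}$ if $c=1^r$ and $y_1\cdots y_i=0^{i-1}1$. Only the gate with $i=b-1$ is
full. So $\Pi$ is odd, and its circuit has $O(|\Phi|+b)$ gates.

Every orbit of $\Pi$ has $c=0$ exactly once every $2^r$ steps. If $\Phi$ is
false, then $\Pi^{2^r}(0,y)=(0,\nu y)$. So every cycle of $\Pi$ has length at
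most $2^{r+1}$.

If $\Phi$ is true, then $\Pi^{2^r}(0,y)=(0,\nu\kappa y)$. The reflected Gray
code lists all $M=2^b$ words as $g_0,\dots,g_{M-1}$, going from $0^b$ to
$0^{b-1}1$ by applying $\kappa,\nu,\kappa,\dots,\nu,\kappa$ in turn
\cite[Section~7.2.1.1]{Knu11}. Since $\kappa$ and $\nu$ are involutions and
$\nu$ fixes both ends of the list, $\nu\kappa$ is the single cycle
$$g_0\to g_2\to\cdots\to g_{M-2}\to g_{M-1}\to g_{M-3}\to\cdots\to g_1\to g_0.$$
So $\Pi$ is a single cycle of length $2^{r+b}$.

Fix $0<\varepsilon<1$. Let $k$ be the least power of two that is at least
$(|\Phi|+r+C)^{\lceil2/\varepsilon\rceil}$, where $C$ is a sufficiently large
constant depending on~$\varepsilon$, and take $b=k+1-r$. The circuit for $\Pi$
has $O(k)$ gates. Theorem~\ref{thm:framework} therefore gives, in polynomial
time, a register of length $n=k+O(\log k)$ with $O(\log n)$ taps. If $\Phi$ is
true, its nonzero states form one cycle. If $\Phi$ is false, each of its cycles
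has length at most
$$(2^m+k)\,2^{r+1}\le2^{k^{\varepsilon/2}+O(\log k)}\le2^{n^\varepsilon}.$$
This proves our main theorem.

\begin{theorem}\label{thm:main}
  It is PSPACE-complete to decide whether a nonsingular register of length $n$
  has maximum period, even if it has $O(\log n)$ taps and its feedback is given
  by a truth table on those taps. For every fixed $0<\varepsilon<1$, the problem
  remains PSPACE-hard under the promise that either the register has maximum
  period or all its cycles have length at most $2^{n^\varepsilon}$.
\end{theorem}

\subsection{Consequences}

A truth table can be converted in polynomial time to a polynomial, a DNF or CNF
formula, a decision tree, or a circuit. So Theorem~\ref{thm:main} holds for each
of these representations of the feedback.

Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither maximum period nor its failure has
certificates that can be checked in polynomial time. In particular, no
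polynomial-time test of necessary conditions is also sufficient, even if it may
use the factorization of $2^n-1$. The promise version says more: it is
PSPACE-hard to approximate even the logarithm of the longest period within a
factor of $n^{1-\delta}$, for any fixed $0<\delta<1$. None of this prevents
special families of registers from having provably long periods.

The number of taps is optimal in the following sense. There are at most
$n^t2^{2^t}$ registers of length $n$ with $t$ taps, which is $2^{n^{o(1)}}$ when
$t=o(\log n)$. If maximum period were PSPACE-hard for such registers, then a
reduction followed by a table lookup would give every language in PSPACE
circuits of size $2^{\lambda^{o(1)}}$ on inputs of length~$\lambda$.

\section{De Bruijn Sequences}\label{sec:debruijn}

Feedback functions are usually written in \emph{algebraic normal form}, that is,
as a list of the monomials of a multilinear polynomial over $\mathbb F_2$. For
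$n\ge3$, the feedback of a de~Bruijn sequence always contains the monomial
$x_1\cdots x_{n-1}$ \cite{Gol67}. We show that this can be the only monomial of
large degree in a hard instance.

Let $f$ be the feedback constructed in Section~\ref{sec:hardness}. Adding
$(1+x_1)\cdots(1+x_{n-1})$ to $f$ exchanges the successors of $0^n$ and
$10^{n-1}$. This inserts the fixed point $0^n$ into the cycle of $10^{n-1}$ and
leaves all other cycles alone. So the new register generates a de~Bruijn
sequence exactly when $f$ has maximum period.

The added term has exponentially many monomials. To avoid this, complement every
bit of the state, which preserves all cycle lengths. The feedback becomes
$$1+f(1+x_0,\dots,1+x_{n-1})+x_1\cdots x_{n-1}.$$
Apart from the last monomial, this is a function of $O(\log n)$ variables, so we
can expand it in polynomial time.

\begin{theorem}
  It is PSPACE-complete to decide whether a feedback function in algebraic
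  normal form generates a de~Bruijn sequence. This holds even if the function is
  the sum of $x_1\cdots x_{n-1}$ and a polynomial in $O(\log n)$ of the
  variables.
\end{theorem}

\section{Quadratic Feedback}\label{sec:quadratic}

Finally, we consider the period of one given state, the \emph{seed}. Now we only
have to control one orbit, and we can lower the degree of the feedback to two.

Take the circuit for $\Pi$ from Section~\ref{sec:hardness} with $b=4$, and call
its bits \emph{wires}. Add one unused wire, so that no gate is full, and apply
\eqref{eq:split} until every gate has at most two controls. A control that
prescribes $0$ can prescribe $1$ instead if we flip it before and after the
gate. Add two \emph{constant wires} holding~$1$, and use them as extra controls.
Every gate now has the form $t\pe aa'$, with three distinct wires. Start with
$0$ on all wires except the constant ones. Under repeated application of the
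circuit, this assignment has period $P=2^{r+4}$ if $\Phi$ is true, and period
$P\le2^{r+1}$ if $\Phi$ is false.

Create bits $X_1,\dots,X_q$: first one for each gate, in circuit order, and then
one for each constant wire. The bit of a gate starts at $0$ and \emph{belongs}
to the target wire of that gate. The bit of a constant wire starts at $1$ and
belongs to that wire. We represent the value of each wire by the sum of the bits
that belong to it. Then gate~$j$, say $t\pe aa'$, is performed by
\begin{equation}\label{eq:update}
  X_j\pe\sum_{(i,i')\in I_j}X_iX_{i'},
\end{equation}
where $I_j$ consists of the pairs such that $X_i$ belongs to $a$ and $X_{i'}$
belongs to~$a'$. In each term, $i$, $i'$, and $j$ are distinct.

We place these bits on a ring at positions that form a Sidon set, in the manner
of Erd\H{o}s and Tur\'an \cite{ET41}. Let $p_i=i+2qi^2$ and $n=2p_q+1$. For
$i\ne i'$, the integer
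$$p_i-p_{i'}=(i-i')+2q(i-i')(i+i')$$
determines $i-i'$ through its residue modulo $2q$, and hence also determines
$i+i'$. These differences are less than $n/2$ in absolute value, so they are
distinct and nonzero modulo~$n$. With subscripts modulo~$n$, define
$$f(x)=x_0+\sum_{\text{gates }j}\ \sum_{(i,i')\in I_j}
        x_{p_i-p_j}\,x_{p_{i'}-p_j}.$$
No quadratic term contains $x_0$, so the register is nonsingular.

View the register as a ring of $n$ cells with a moving head. When the head is at
position~$h$, the variable $x_t$ is cell $h+t$. A step adds the quadratic part
of $f$ to cell $h$ and advances the head. In the seed, the head is at
position~$0$, cell $p_i$ holds $X_i$, and all other cells hold~$0$.

Suppose that all cells outside $\{p_1,\dots,p_q\}$ hold~$0$. The term for
$j,i,i'$ can be nonzero only if both $h+p_i-p_j$ and $h+p_{i'}-p_j$ lie in this
set. Their difference is $p_i-p_{i'}$, so they must be $p_i$ and~$p_{i'}$, and
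hence $h=p_j$. Thus the other cells stay~$0$, and at position $p_j$ the register
performs exactly \eqref{eq:update}. Each revolution of $n$ steps applies the
circuit once.

The seed has exactly two $1$s, and their cells never change. Since $n$ is odd,
no nontrivial rotation of the ring preserves this pair of cells. So the seed can
recur only after a whole number of revolutions. That number is a multiple
of~$P$, because the wires must return to their initial values. After $2P$
revolutions, each $X_j$ has received the same sequence of $P$ updates twice, so
the seed does recur. Its period is therefore $nP$ or $2nP$, which is at least
$n2^{r+3}$ exactly when $\Phi$ is true.

\begin{theorem}
  Given a nonsingular register with a quadratic feedback polynomial, a seed, and
  an integer $B$ in binary, it is PSPACE-complete to decide whether the period
  of the seed is at least~$B$. This holds even if the seed has only two $1$s.
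\end{theorem}

\section{Conclusion}

We have determined the complexity of recognizing maximum-period registers and
de~Bruijn feedback functions. The hard instances for maximum period have
logarithmically many taps, and so their degree is at most logarithmic. Two
questions remain open:
\begin{enumerate}
\item Is maximum period PSPACE-complete for feedback of constant degree, or even
  for quadratic feedback? Section~\ref{sec:quadratic} does not answer this,
  because it controls only the orbit of the seed.
\item What is the exact complexity of the irreducibility and indecomposability
  problems that Wang \cite{Wan17} proved NP-hard?
\end{enumerate}

\end{document}
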